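\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cbar}{\widehat{\mathbb C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The dimension of escaping sets: a short proof]{A short proof of the Mayer--Urba\'nski formula for the Hausdorff dimension of escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a transcendental meromorphic function of class $\cB$, with poles of bounded multiplicity, that does not have infinity as an asymptotic value. Mayer and Urba\'nski proved that the Hausdorff dimension of its escaping set is the critical exponent of a series over the poles. Their proof rests on Bowen's formula for non-autonomous iterated function systems. We give a short proof based on Koebe's theorems and the definition of Hausdorff content. It also decides the critical case: for every $t>0$, the $t$-dimensional Hausdorff measure of the escaping set is zero if the series converges at $t$ and infinite otherwise.
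\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns the Eremenko--Lyubich class $\cB$ (see \cite{EL}). A transcendental meromorphic function $f:\C\to\cbar$ belongs to $\cB$ if its finite critical and asymptotic values form a bounded set $S(f)$. The \emph{escaping set} of $f$ is
$$
\cI(f)=\{z\in\C:\ f^n(z)\to\infty \text{ as } n\to\infty\},
$$
and for $R>0$ we also consider the larger set
$$
\cI_R(f)=\{z\in\C:\ \liminf_{n\to\infty}|f^n(z)|\ge R\}.
$$
In both definitions the whole orbit of $z$ is required to stay in $\C$. We write $\HD$ for Hausdorff dimension and $\cH^t$ for $t$-dimensional Hausdorff measure.

For entire functions of finite order in $\cB$ the escaping set has dimension two. This follows from the work of Bara\'nski \cite{Ba} and Schubert \cite{Sch}, which extends that of McMullen \cite{McM} on the exponential and sine families. Smaller values occur when $\infty$ is not an asymptotic value. Such a function has infinitely many poles $a_1,a_2,\dots$, which we list by non-decreasing modulus. Let $m_j$ be the multiplicity of $a_j$ and choose $b_j\neq0$ with
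$$
f(z)\sim\Big(\frac{b_j}{z-a_j}\Big)^{m_j}\quad\text{as } z\to a_j .
$$
Suppose that the multiplicities are bounded and put $M=\limsup_{j\to\infty}m_j$. For $f$ of finite order $\rho$, Bergweiler and Kotus \cite{BK} obtained the bound $\HD(\cI(f))\le 2M\rho/(2+M\rho)$ by studying the series
\begin{equation}\label{series}
\sum_{j:\,a_j\ne0} r_j^{\,t},\qquad r_j:=\frac{|b_j|}{|a_j|^{1+1/M}} .
\end{equation}

\begin{dfn}
The critical exponent of \eqref{series} is
$\delta:=\inf\{t:\ \sum_j r_j^{\,t}<\infty\}$.
\end{dfn}

Mayer and Urba\'nski \cite[Theorem 1.3]{MU} then showed that this exponent is the dimension, whatever the order of $f$.

\begin{thm}[Mayer and Urba\'nski]\label{main}
Suppose that $f\in\cB$, that $\infty$ is not an asymptotic value of $f$, and that the multiplicities of the poles of $f$ are bounded. Then
$$
\HD(\cI(f))=\lim_{R\to\infty}\HD(\cI_R(f))=\delta .
$$
\end{thm}

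Our purpose is to give a short and elementary proof of this theorem. The argument works with one exponent $t$ at a time and loses nothing in that exponent. It therefore yields the following sharper statement, whose case $t=\delta$ in (2) we have not found in the literature.

\begin{thm}\label{law}
Let $f$ be as in Theorem \ref{main} and let $t>0$.
\begin{enumerate}
\item If \eqref{series} converges, then $\cH^t(\cI_R(f))=0$ for all large $R$.
\item If \eqref{series} diverges, then $\cH^t(\cI(f))=\infty$.
\end{enumerate}
\end{thm}

Section \ref{s2} states the classical facts that we use. In Section \ref{s3} we compute the effect of one pullback by $f$ on the Hausdorff content of a set near a pole, and deduce the upper bound. The local estimates there are due to Bergweiler and Kotus \cite[Section 3]{BK}, and our proof of the upper bound is their covering argument reduced to a single step.

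The difficulty of the theorem lies in the lower bound. In \cite{MU} it is derived from the Bowen formula of Rempe-Gillen and Urba\'nski \cite{RU} for non-autonomous conformal iterated function systems. To apply that formula, Mayer and Urba\'nski select a cone, make a singular change of variables, pass to the third iterate, and verify uniform contraction and bounded distortion for compositions of any length. Section \ref{s4} needs neither the formula nor these preparations. We show instead that, when \eqref{series} diverges, a suitable pullback by $f^2$ doubles Hausdorff content until a threshold is reached. Induction and compactness then give a set of escaping points of positive content.

Several ideas behind this argument are borrowed. Inverse branches of $f^2$ that return to a fixed pole were used by Kotus and Urba\'nski \cite{KU} and by Mayer \cite{Ma} for Julia sets. The plan of visiting poles of multiplicity $M$ regularly, with slowly changing finite blocks of \eqref{series} in between, is that of \cite{MU}. The use of gaps between the pieces of a Cantor set is classical \cite[Proposition 9.7]{Fa}, and Bergweiler and Peter \cite{BP} applied it to sequences of iterated function schemes. What we add is the formulation as a one-step inequality for the content of arbitrary sets, which makes any estimate of long compositions unnecessary.

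Section \ref{s5} shows by examples that both alternatives of Theorem \ref{law} occur at $t=\delta$.

\section{Preliminaries}\label{s2}

We write $\D(a,r)$ and $\overline\D(a,r)$ for open and closed disks, and $\D=\D(0,1)$. The notation $A\asymp^C B$ means $B/C\le A\le CB$. Until the end of Section \ref{s4}, the function $f$ is as in Theorem \ref{main} and $t>0$ is fixed. We also fix $R_0\ge1$ with $S(f)\subset\D(0,R_0)$.

The hypotheses on singular values enter only through the following standard consequence of the classification of coverings of a punctured disk; see \cite[Lemma 2.1]{RS} or \cite[Lemma 2.2]{BK}.

\begin{fact}\label{components}
Each component of $\{z\in\C:\ R_0<|f(z)|\le\infty\}$ is bounded and simply connected, and contains exactly one pole.
\end{fact}

There are infinitely many components, since otherwise $f$ would be bounded near $\infty$ and hence rational. Let $W_j$ be the one containing $a_j$. On $W_j$ the function $R_0/f$ has a holomorphic $m_j$-th root. This root maps $W_j$ properly to $\D$ and has just one zero, which is simple, so it is conformal. Its inverse $\psi_j:\D\to W_j$ satisfies
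\begin{equation}\label{psi}
f(\psi_j(\zeta))=R_0\zeta^{-m_j},\qquad \psi_j(0)=a_j,\qquad |\psi_j'(0)|=R_0^{-1/m_j}|b_j| .
\end{equation}

We use Koebe's theorems in the following form; see \cite[Chapter 2]{Du}.

\begin{fact}\label{koebe}
There is an absolute constant $K\ge1$ with the following property. If $g:\D(a,r)\to\C$ is univalent, then its image contains $\D(g(a),r|g'(a)|/4)$, and for $z,w\in\overline\D(a,r/2)$,
$$
|g(z)-g(w)|\asymp^K|g'(a)|\,|z-w|,\qquad |g'(z)|\asymp^K|g'(a)| .
$$
\end{fact}

The two-point estimate follows from the compactness of the class of univalent maps of $\D$ with $g(0)=0$ and $g'(0)=1$. Indeed, the quotient $(g(z)-g(w))/(z-w)$, read as $g'(z)$ for $w=z$, is continuous in $(g,z,w)$ and never zero.

The $t$-dimensional \emph{Hausdorff content} of $X\subset\C$ is
$$
H(X)=\inf\Big\{\sum_i(\diam A_i)^t:\ X\subset\bigcup_iA_i\Big\},
$$
where the infimum is over all countable covers, with no restriction on diameters. Directly from the definition, $H$ is monotone and countably subadditive, $H(X)\le(\diam X)^t$, and $H(g(X))\le L^tH(X)$ if $g$ is $L$-Lipschitz on $X$. Moreover $H\le\cH^t$, and $H$ and $\cH^t$ have the same null sets. In particular, disks have positive content when $t\le2$.

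\section{Estimates and upper bound}\label{s3}

\subsection{Estimates near poles}
Put
$$
\eta=\frac1{16K},\qquad R_1=R_0\eta^{-M},\qquad U_j=\psi_j\big(\overline\D(0,\eta)\big).
$$
The sets $U_j$ are compact and pairwise disjoint. Choose $j_0$ such that
$$
m_j\le M,\qquad 0\notin W_j,\qquad |a_j|\ge2R_1\qquad\text{for all } j\ge j_0 .
$$
Let $j\ge j_0$. By Fact \ref{koebe} we have $U_j\subset\overline\D(a_j,|\psi_j'(0)|/16)$ and, since $0\notin W_j$, also $|\psi_j'(0)|\le4|a_j|$. Together with \eqref{psi} this gives
\begin{equation}\label{size}
U_j\subset\overline\D(a_j,|a_j|/4),\qquad \diam U_j\le|b_j| .
\end{equation}
Fact \ref{koebe} also shows that $U_j$ contains a disk of radius $\eta|b_j|/(4R_0)$. The $U_j$ being disjoint, integration with respect to area yields
\begin{equation}\label{two}
\sum_{j\ge j_0}r_j^2\le \mathrm{const}\sum_{j\ge j_0}\int_{U_j}\frac{dA(z)}{|z|^{2+2/M}}
\le\mathrm{const}\int_{|z|>1}\frac{dA(z)}{|z|^{2+2/M}}<\infty .
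\end{equation}
In particular $r_j\to0$ and $0\le\delta\le2$, and \eqref{series} converges at every exponent larger than $\delta$.

Both the upper and the lower bound come from the next estimate.

\begin{lem}\label{pullback}
There is $C\ge1$ such that for all $j,k\ge j_0$ and every set $X\subset U_k$,
$$
H\big(U_j\cap f^{-1}(X)\big)\asymp^C\Big(\frac{|b_j|}{|a_k|^{1+1/m_j}}\Big)^tH(X).
$$
\end{lem}

\begin{proof}
On the disk $\Delta=\D(a_k,|a_k|/2)$ we have $|w|>R_1$. Hence $(R_0/w)^{1/m_j}$ has $m_j$ holomorphic branches $\zeta$ on $\Delta$, all of modulus less than $\eta$. By \eqref{psi}, each of the $m_j$ maps $g=\psi_j\circ\zeta:\Delta\to U_j$ is an inverse branch of $f$, hence univalent, and $U_j\cap f^{-1}(X)$ is the union of the sets $g(X)$. Fact \ref{koebe}, applied to $\psi_j$, gives
$$
|g'(a_k)|=|\psi_j'(\zeta(a_k))|\,\frac{R_0^{1/m_j}}{m_j|a_k|^{1+1/m_j}}
\asymp^{KM}\frac{|b_j|}{|a_k|^{1+1/m_j}}=:\lambda .
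$$
By \eqref{size} and Fact \ref{koebe}, now applied to $g$, we get $|g(z)-g(w)|\asymp^{K^2M}\lambda|z-w|$ for $z,w\in U_k$. The lemma follows with $C=M(K^2M)^t$.
\end{proof}

\subsection{Upper estimate}

\begin{prop}\label{upper}
If \eqref{series} converges, then $H(\cI_R(f))=0$ for all large $R$.
\end{prop}

\begin{proof}
Choose $N\ge j_0$ with $C\sum_{k\ge N}r_k^{\,t}\le1/2$, and then $R_2\ge R_1$ with $W_j\subset\D(0,R_2)$ for all $j<N$. Let
$$
X=\{z\in\C:\ R_2\le|f^n(z)|<\infty\text{ for all }n\ge0\}.
$$
A point $z\in X$ lies in some $W_j$. Here $j\ge N$ because $|z|\ge R_2$, and then $z\in U_j$ by \eqref{psi} because $|f(z)|\ge R_1$. Thus $f(X)\subset X\subset\bigcup_{k\ge N}U_k$. By \eqref{size},
$$
s:=\sup_{j\ge N}\frac{H(X\cap U_j)}{|b_j|^t}\le1 .
$$
For $j\ge N$, Lemma \ref{pullback} and $m_j\le M$ give
\begin{align*}
H(X\cap U_j)&\le\sum_{k\ge N}H\big(U_j\cap f^{-1}(X\cap U_k)\big)\\
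&\le C\sum_{k\ge N}\Big(\frac{|b_j|}{|a_k|^{1+1/M}}\Big)^ts\,|b_k|^t\le\frac s2\,|b_j|^t .
\end{align*}
So $s\le s/2$, whence $s=0$ and $H(X)=0$.

Away from its countably many poles and critical points, $f$ is locally bi-Lipschitz. Preimages of null sets are therefore null sets. Since $\cI_R(f)\subset\bigcup_{n\ge0}f^{-n}(X)$ for $R>R_2$, the proposition follows.
\end{proof}

\section{Lower bound}\label{s4}

\subsection{Separated and nested sets}
We need two more elementary properties of content.

\begin{lem}\label{content}
\begin{enumerate}
\item If $X_1,\dots,X_k$ have mutual distances at least $d>0$, then
$H\big(\bigcup_jX_j\big)\ge\min\big\{d^t,\sum_jH(X_j)\big\}$.
\item If $E_1\supset E_2\supset\cdots$ are compact, then $H\big(\bigcap_NE_N\big)=\inf_NH(E_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a cover of the union, either some member has diameter at least $d$, or each member meets at most one $X_j$.

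(2) The content can be computed with open covers, and an open cover of the intersection covers some $E_N$.
\end{proof}

\subsection{Doubling the content}
In this subsection and the next we assume that \eqref{series} diverges. Then $t<2$ by \eqref{two}, so every $U_j$ has positive content.

By the definition of $M$, infinitely many indices $j\ge j_0$ have $m_j=M$. Call them $p_1<p_2<\cdots$ and write $V_l=U_{p_l}$. For $l\ge1$, $j\ge j_0$ and $X\subset\C$ put
$$
T_{l,j}(X)=V_l\cap f^{-1}\big(U_j\cap f^{-1}(X)\big).
$$
This is the set of points of $V_l$ that reach $X$ in two steps by way of $U_j$. It is compact if $X$ is. If $X\subset U_q$ with $q\in\{p_l,p_{l+1}\}$, then two applications of Lemma \ref{pullback} give
\begin{equation}\label{twostep}
H(T_{l,j}(X))\ge\frac1{C^2}\Big(\frac{|b_{p_l}|}{|a_j|^{1+1/M}}\cdot\frac{|b_j|}{|a_q|^{1+1/m_j}}\Big)^tH(X)
\ge\gamma_l\,r_j^{\,t}\,H(X),
\end{equation}
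where $\gamma_l=C^{-2}|b_{p_l}|^t|a_{p_{l+1}}|^{-2t}$. The constant $\gamma_l$ may be very small, but it depends on neither $j$ nor $X$, and so the divergent series compensates for it.

\begin{lem}\label{doubling}
For every $l\ge1$ there are an integer $k_l>p_l$ and a number $c_l$ with $0<c_l\le H(V_l)$ such that $T_l(X):=\bigcup_{j=p_l}^{k_l}T_{l,j}(X)$ satisfies
$$
H(T_l(X))\ge\min\{c_l,\,2H(X)\}\qquad\text{whenever $X\subset V_l$ or $X\subset V_{l+1}$.}
$$
\end{lem}

\begin{proof}
Choose $k_l>p_l$ with $\gamma_l\sum_{j=p_l}^{k_l}r_j^{\,t}\ge2$. The finitely many sets $V_l\cap f^{-1}(U_j)$, $p_l\le j\le k_l$, are compact and disjoint, so their mutual distances are at least some $d_l>0$. They do not depend on $X$, and they contain the respective sets $T_{l,j}(X)$. By Lemma \ref{content}(1) and \eqref{twostep} we may take $c_l=\min\{d_l^{\,t},H(V_l)\}$.
\end{proof}

\subsection{A compact set of escaping points}

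\begin{prop}\label{lower}
If \eqref{series} diverges, then there is a compact set $E\subset V_1\cap\cI(f)$ with $H(E)>0$.
\end{prop}

\begin{proof}
We let $l$ grow so slowly that the doubling makes up for the decay of $c_l$. Put $l_0=1$. For $n\ge0$, put $l_{n+1}=l_n+1$ if $c_{l_n+1}\ge2^{-n-1}c_1$, and $l_{n+1}=l_n$ otherwise. By induction,
\begin{equation}\label{slow}
c_{l_n}\ge2^{-n}c_1\qquad\text{for all }n\ge0 .
\end{equation}
Since every $c_l$ is positive, the sequence $(l_n)$ is not eventually constant. Hence $l_n\to\infty$. Define
$$
E_N=T_{l_0}\circ T_{l_1}\circ\dots\circ T_{l_{N-1}}(V_{l_N}),\qquad E=\bigcap_{N\ge1}E_N .
$$
The $E_N$ are compact subsets of $V_1$. They decrease, because each $T_l$ preserves inclusions and $T_{l_N}(V_{l_{N+1}})\subset V_{l_N}$.

Let $z\in E$ and $n\ge0$. Each of the points $f^{2n}(z)$ and $f^{2n+1}(z)$ lies in some $U_j$ with $j\ge p_{l_n}$. By \eqref{size}, both have modulus at least $\frac34|a_{p_{l_n}}|$, which tends to infinity with $n$. Thus $E\subset\cI(f)$.

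Now fix $N$. Put $X_N=V_{l_N}$ and $X_n=T_{l_n}(X_{n+1})$ for $n=N-1,\dots,0$, so that $X_n\subset V_{l_n}$ and $X_0=E_N$. We claim that $H(X_n)\ge2^{-n}c_1$. For $n=N$ this follows from $H(V_{l_N})\ge c_{l_N}$ and \eqref{slow}. Suppose it holds for $n+1$. As $l_{n+1}\in\{l_n,l_n+1\}$, Lemma \ref{doubling} applies, and with \eqref{slow} it gives
$$
H(X_n)\ge\min\{c_{l_n},\,2H(X_{n+1})\}\ge2^{-n}c_1 .
$$
This proves the claim. So $H(E_N)\ge c_1$ for all $N$, and $H(E)\ge c_1$ by Lemma \ref{content}(2).
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $\cI_R(f)$ contain $\cI(f)$ and shrink as $R$ grows. Proposition \ref{lower} applies to every $t$ with $0<t<\delta$, and Proposition \ref{upper} to every $t>\delta$. Therefore
\[
\delta\le\HD(\cI(f))\le\lim_{R\to\infty}\HD(\cI_R(f))\le\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
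Part (1) is Proposition \ref{upper}. For (2), take $E$ from Proposition \ref{lower}. The sets $T_{1,j}(E)$, $j\ge j_0$, are disjoint compact subsets of $\cI(f)$. By \eqref{twostep},
\[
\cH^t(\cI(f))\ge\sum_{j\ge j_0}\cH^t(T_{1,j}(E))\ge\gamma_1H(E)\sum_{j\ge j_0}r_j^{\,t}=\infty .\qedhere
\]
\end{proof}

\section{Examples}\label{s5}

\subsection{Elliptic functions}
A non-constant elliptic function has finitely many critical values and no asymptotic values. Its poles form finitely many translates of a lattice, $M$ is their largest multiplicity, and $|b_j|$ takes finitely many values. So \eqref{series} converges exactly when $t(1+1/M)>2$. This gives the known value $\HD(\cI(f))=2M/(M+1)$; see \cite[Section 13.3]{KUbook}. By Theorem \ref{law}, the Hausdorff measure of $\cI(f)$ in this dimension is infinite.

\subsection{Both alternatives at the critical exponent}
The following family is modelled on the examples in \cite[Section 7]{MU}. For $\beta\ge0$ let
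$$
f(z)=\sum_{j\ge2}\frac{b_j}{z-j},\qquad b_j=\frac1{j^2(\log j)^\beta},\qquad B=\sum_{j\ge2}b_j<\infty .
$$
On the circles $|z|=n+\frac12$, $n\ge1$, we have $|f|\le2B$. Hence all asymptotic values have modulus at most $2B$.

Let $z$ be a critical point and $j$ a pole nearest to it. All other poles are at distance at least $1/2$ from $z$, so $f'(z)=0$ forces $b_j/|z-j|^2\le4B$. It follows that $b_j/|z-j|\le2B$ and $|f(z)|\le4B$.

Thus Theorems \ref{main} and \ref{law} apply, with $M=1$ and $r_j=j^{-4}(\log j)^{-\beta}$. We get $\HD(\cI(f))=1/4$ for every $\beta$, while $\cH^{1/4}(\cI(f))$ is infinite for $\beta\le4$ and zero for $\beta>4$.

\begin{thebibliography}{99}

\bibitem{Ba} K. Bara\'nski, \emph{Hausdorff dimension of hairs and ends for entire maps of finite order}, Math. Proc. Cambridge Philos. Soc. 145 (2008), 719--737.

\bibitem{BK} W. Bergweiler and J. Kotus, \emph{On the Hausdorff dimension of the escaping set of certain meromorphic functions}, Trans. Amer. Math. Soc. 364 (2012), 5369--5394; arXiv:0901.3014.

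\bibitem{BP} W. Bergweiler and J. Peter, \emph{Escape rate and Hausdorff measure for entire functions}, Math. Z. 274 (2013), 551--572; arXiv:1203.0190.

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{EL} A. E. Eremenko and M. Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, Chichester, 1990.

\bibitem{KU} J. Kotus and M. Urba\'nski, \emph{Hausdorff dimension and Hausdorff measures of Julia sets of elliptic functions}, Bull. London Math. Soc. 35 (2003), 269--275.

\bibitem{KUbook} J. Kotus and M. Urba\'nski, \emph{Ergodic Theory, Geometric Measure Theory, Conformal Measures and the Dynamics of Elliptic Functions}, arXiv:2007.13235.

\bibitem{Ma} V. Mayer, \emph{The size of the Julia set of meromorphic functions}, Math. Nachr. 282 (2009), 1189--1194; arXiv:math/0701256.

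\bibitem{MU} V. Mayer and M. Urba\'nski, \emph{The exact value of Hausdorff dimension of escaping sets of class $\cB$ meromorphic functions}, Geom. Funct. Anal. 32 (2022), 53--80; arXiv:2103.02254. Numbering refers to the arXiv version.

\bibitem{McM} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem{RU} L. Rempe-Gillen and M. Urba\'nski, \emph{Non-autonomous conformal iterated function systems and Moran-set constructions}, Trans. Amer. Math. Soc. 368 (2016), 1979--2017; arXiv:1210.7469.

\bibitem{RS} P. J. Rippon and G. M. Stallard, \emph{Iteration of a class of hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. 127 (1999), 3251--3258.

\bibitem{Sch} H. Schubert, \emph{\"Uber die Hausdorff-Dimension der Juliamenge von Funktionen endlicher Ordnung}, Dissertation, Universit\"at Kiel, 2007.

\end{thebibliography}

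\end{document}
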